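# Girard's Paradox and General Recursion Refute the Same Equational Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equations that are true of a data type can become inconsistent in a programming language with general recursion. Meyer and Reinhold argued in 1986 that the same happens in a language with a type of all types. Their argument needed a fixed-point combinator, but the known forms of Girard's paradox yield only looping combinators, which are too weak for this purpose. We show that the conclusion holds nevertheless, for every equational theory. Over Type:Type, and already over Girard's System U⁻, a set of equations between programs is consistent if and only if it remains consistent when a polymorphic fixed-point operator is added. The proof interprets the paradox in a logic whose propositions are equations between programs. This gives an exact criterion for a program to have a fixed point. The criterion also yields a genuine fixed-point combinator in System U⁻ with natural numbers, once addition is defined by the terminating rule $s\,x+y=s\,(y+x)$.

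## I. Introduction

Data types are commonly specified by equations, which one would like to keep using when reasoning about programs. Whether this is sound depends on the programming language. For example, the equations
$$c\;x\;x\;u\;v = u\qquad\qquad c\;(s\,x)\;x\;u\;v = v \tag{1}$$
hold for the natural numbers, with $s$ the successor and $c$ a test for equality. They remain consistent in the polymorphic λ-calculus, which is conservative over every simply typed theory [4]. They do not survive general recursion: if $w=s\,w$, then
$$u=c\;w\;w\;u\;v=c\;(s\,w)\;w\;u\;v=v .$$

Meyer and Reinhold [15] claimed that failures of this kind also occur in $\lambda{*}$, the dependently typed calculus with a type of all types, although it has no recursion operator. They proposed to extract a fixed-point combinator from Girard's paradox [10]. What the paradox was found to provide is a *looping combinator* [7], [12], that is, a sequence of terms with
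$$L_n\,X\,f=f\,(L_{n+1}\,X\,f).$$
This suffices for the undecidability of type checking [17]. It does not help with (1), where the same term must be used twice. Indeed, no argument from the looping equations alone can succeed. A derivation mentions finitely many of them, and these can be solved by iterating $f$ finitely often on an arbitrary value.

Whether $\lambda{*}$ or its subsystems $\lambda U$ and $\lambda U^-$ have a true fixed-point combinator has been open since then [2], [7], [9]. We also know of no published answer to the question for which the combinator was wanted: does the paradox restrict equational reasoning as much as recursion does? A consistent theory that recursion makes inconsistent would show that it does not. Such a theory would also prove that no fixed-point combinator is definable.

We answer this question in this paper by showing that no such theory exists. *Every consistent equational theory over $\lambda U^-$, $\lambda U$ or $\lambda{*}$ remains consistent when a polymorphic fixed-point operator is added* (Theorem 3). The theory may have arbitrary constants and arbitrary equations between programs, including higher-order and polymorphic ones. In particular, the equations (1) collapse their data type in $\lambda U^-$. We do not decide whether the pure calculi have a fixed-point combinator.

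At the center of the proof is a criterion for the existence of fixed points. We count as one step any simultaneous use of some equational hypotheses. Theorem 1 says that a program $g$ has a fixed point exactly when a two-step path from $x$ to $g\,x$ can be turned into a one-step path from some $w$ to $g\,w$. To prove it, we run Coquand's variant [6] of Hurkens's paradox [13] through an interpretation in the spirit of Gödel's Dialectica [11]. Falsity is read as "$g$ has a fixed point," and the correctness of a realizer is itself an equation between programs. Propositions can therefore be represented inside the calculus, which is what allows the paradox to be interpreted.

We proceed as follows. Section II introduces theories and the one-step relation. Section III equips the objects of the paradox with equational data, and Section IV uses them to prove the criterion. Section V derives the consistency theorem, applies it to data types, and constructs a fixed-point combinator from addition. Section VI compares the results with earlier work and describes what remains open.

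## II. Equational Theories and Fixed Points

### A. The calculi and their theories

The pure type system $\lambda U^-$ [1] has sorts $*,\Box,\triangle$, axioms $*:\Box$ and $\Box:\triangle$, and rules
$$(*,*),\qquad(\Box,*),\qquad(\Box,\Box),\qquad(\triangle,\Box).$$
The system $\lambda U$ adds the rule $(\triangle,*)$, and $\lambda{*}$ is obtained by identifying the three sorts. We fix any one of these calculi. Our constructions use only the typing rules of $\lambda U^-$, together with weakening and substitution.

A *type* is a term of sort $*$, and a *program* is an inhabitant of a type. Abstractions carry their domains, which we omit when they can be inferred.

**Definition 1.** Let $\Sigma$ be a valid context, whose variables we regard as constants. A *theory* $T$ over $\Sigma$ gives, for each valid context $\Gamma$ extending $\Sigma$ and each type $A$ of $\Gamma$, an equivalence relation $\approx$ on the programs of type $A$ in $\Gamma$, subject to the following conditions.

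- **(T1)** β-convertible programs are related, and β-convertible types carry the same relation.
- **(T2)** If $M\approx N$, then $M\theta\approx N\theta$ for each well-typed substitution $\theta$ that fixes $\Sigma$. This includes weakening.
- **(T3)** If $M\approx N$ at type $A$ in $\Gamma$, and $\Gamma,u{:}A\vdash P:C$ for a type $C$ of $\Gamma$, then $P[M/u]\approx P[N/u]$.
- **(T4)** If $M\approx N$ at type $A$ in $\Gamma,\xi{:}K$, and $\Pi\xi{:}K.A$ is a type, then $\lambda\xi.M\approx\lambda\xi.N$ in $\Gamma$.

Every set of well-typed equations generates a least theory. Extensionality laws such as η may be among these equations, but are not required. A theory does not change the typing relation. This is no restriction in $\lambda U^-$ and $\lambda U$, where types contain no programs.

Let $\mathbb B=\Pi Z{:}{*}.\,Z\to Z\to Z$, with elements $\mathsf 0=\lambda Z\,a\,b.\,a$ and $\mathsf 1=\lambda Z\,a\,b.\,b$. A theory is *inconsistent* if $\mathsf 0\approx\mathsf 1$ in $\Sigma$. Equivalently, it identifies any two programs of the same type.

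### B. Using hypotheses in one step

From now on, $\approx$ is the equality of a fixed theory $T$ over $\Sigma$.

**Definition 2.** A *hypothesis* in $\Gamma$ is a finite list $H=(a_1,b_1),\dots,(a_n,b_n)$, where $a_i$ and $b_i$ are programs of a type $A_i$. For programs $M,N:C$ in $\Gamma$, we write $M\sim_H N$ if there is a program $P(u_1,v_1,\dots,u_n,v_n):C$, in $\Gamma$ extended with new variables $u_i,v_i:A_i$, such that
$$M\approx P(a_1,b_1,\dots,a_n,b_n)\qquad\text{and}\qquad N\approx P(b_1,a_1,\dots,b_n,a_n).$$
We call $P$ a *witness* of the step.

Thus a step may use every pair in $H$, in both directions and at many places, but all uses are simultaneous. The relation $\sim_H$ need not be transitive.

**Lemma 1.** *The following properties hold.*

- *(a) The relation $\sim_H$ is symmetric, contains $\approx$, and is closed under $\approx$ on both sides. We have $a_i\sim_H b_i$ for each $i$. If $a_i\approx b_i$ for all $i$, in particular if $H$ is empty, then $\sim_H$ coincides with $\approx$.*
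- *(b) Suppose that $M_j\sim_H N_j$ at type $C_j$ for $1\le j\le k$, and that $\Gamma,z_1{:}C_1,\dots,z_k{:}C_k\vdash Q:C$ for a type $C$ of $\Gamma$. Then $Q[\vec M/\vec z\,]\sim_H Q[\vec N/\vec z\,]$.*
- *(c) If $H$ is a hypothesis in $\Gamma$ and $M\sim_H N$ in $\Gamma,\xi{:}K$, then $\lambda\xi.M\sim_H\lambda\xi.N$ whenever these are programs.*
- *(d) If $M\sim_H N$ and $\theta$ is a well-typed substitution fixing $\Sigma$, then $M\theta\sim_{H\theta}N\theta$.*

*Proof:* In (a), symmetry follows by exchanging $u_i$ and $v_i$. A witness in which these variables do not occur shows that $\approx$ is included, and $u_i$ witnesses $a_i\sim_H b_i$. Closure under $\approx$ is immediate, and the last assertion follows from (T3).

For (b), choose witnesses $P_j$ over the same variables $u_i,v_i$. Then $Q[\vec P/\vec z\,]$ is a witness, by $k$ uses of (T3) on each side. For (c) and (d), turn a witness $P$ into $\lambda\xi.P$ and $P\theta$, and use (T4) and (T2) respectively. ∎

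### C. Adjoining a fixed point

Let $B$ be a type and $g:B\to B$ a program, both in $\Sigma$. We say that $g$ *has a fixed point in* $T$ if $w_0\approx g\,w_0$ for some program $w_0:B$ in $\Sigma$.

**Definition 3.** The theory $T[w=g\,w]$ is the least theory over $\Sigma,w{:}B$ that contains the equations of $T$ and relates $w$ to $g\,w$. It is *conservative* over $T$ if each of its equations that does not mention $w$, in its terms, type or context, holds in $T$.

**Lemma 2.** *Let $H$ be the hypothesis $(w,g\,w)$.*

- *(a) Equality in $T[w=g\,w]$ is the transitive closure of $\sim_H$.*
- *(b) If $g$ has a fixed point in $T$, then $T[w=g\,w]$ is conservative over $T$.*

*Proof:* By (T3), each step is an equation of the extension. Conversely, the transitive closure of $\sim_H$ is an equivalence that contains $\approx$ and the new equation. It satisfies (T1)–(T4) over $\Sigma,w{:}B$ by Lemma 1, since a substitution that fixes $\Sigma$ and $w$ fixes $H$. This proves (a).

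For (b), substitute a fixed point $w_0$ for $w$ in a chain given by (a). By Lemma 1(d) and (a), every step becomes an equation of $T$. ∎

General recursion is a special case. Put
$$\mathit{Fix}=\Pi X{:}{*}.\,(X\to X)\to X,\qquad \Delta=\lambda y{:}\mathit{Fix}.\,\lambda X\,f.\;f\,(y\,X\,f).$$
We write $T+Y$ for $T[Y=\Delta\,Y]$. This theory proves $Y\,X\,f=f\,(Y\,X\,f)$.

## III. Decorating the Paradox

We start from Hurkens's universe [13]. Write $\wp K$ for $K\to *$, and define
$$\begin{aligned}
U&=\Pi K{:}\Box.\,(\wp\wp K\to K)\to\wp\wp K,\\
\tau&=\lambda t\,K\,f\,p.\;t\,(\lambda x{:}U.\;p\,(f\,(x\,K\,f)))&&:\ \wp\wp U\to U,\\
\sigma&=\lambda x.\;x\,U\,\tau&&:\ U\to\wp\wp U,\\
\delta&=\lambda x.\;\tau\,(\sigma\,x)&&:\ U\to U.
\end{aligned}$$
With $p\circ\delta=\lambda x{:}U.\,p\,(\delta\,x)$, we have the conversion that drives the paradox:
$$\sigma\,(\tau\,t)\,p\;=_\beta\;t\,(p\circ\delta). \tag{2}$$

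We need a version of (2) in which a proposition also assigns an equation to each of its proofs. Put $S\,X=\mathbb B\to X\to X$.

**Definition 4.** A *decorated type* is a pair $\mathbf X=(X,e)$ of a type $X$ and a program $e:S\,X$. The *sides* of a program $M:X$ are $M^0=e\,\mathsf 0\,M$ and $M^1=e\,\mathsf 1\,M$.

Decorations are programs, so in $\lambda U^-$ they cannot be stored inside elements of $U$. Instead, we repeat Hurkens's construction at the level of programs. For $D:\wp U$, define the types
$$\begin{aligned}
\mathit{Pred}_D\,p&=\Pi x{:}U.\;D\,x\to S\,(p\,x),\\
\mathit{Cls}_D\,t&=\Pi p{:}\wp U.\;\mathit{Pred}_D\,p\to S\,(t\,p).
\end{aligned}$$
Define $E:\wp U$ by
$$E\,x=\Pi D{:}\wp U.\;\bigl(\Pi t{:}\wp\wp U.\;\mathit{Cls}_D\,t\to D\,(\tau\,t)\bigr)\to \mathit{Cls}_D\,(\sigma\,x).$$
The counterparts of $\tau$, $\sigma$ and $\delta$ are the programs
$$\begin{aligned}
\hat\tau&=\lambda t\,\hat t\,D\,F\,p\,\hat p.\;\;\hat t\,(p\circ\delta)\,\bigl(\lambda x\,\hat x.\;\hat p\,(\delta\,x)\,(F\,(\sigma\,x)\,(\hat x\,D\,F))\bigr),\\
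\hat\sigma&=\lambda x\,\hat x.\;\hat x\,E\,\hat\tau,\\
\hat\delta&=\lambda x\,\hat x.\;\hat\tau\,(\sigma\,x)\,(\hat\sigma\,x\,\hat x).
\end{aligned}$$

**Lemma 3.** *These programs have the types*
$$\hat\tau:\Pi t.\,\mathit{Cls}_E\,t\to E\,(\tau\,t),\qquad \hat\sigma:\Pi x.\,E\,x\to\mathit{Cls}_E\,(\sigma\,x),\qquad \hat\delta:\Pi x.\,E\,x\to E\,(\delta\,x),$$
*and they satisfy*
$$\hat\sigma\,(\tau\,t)\,(\hat\tau\,t\,\hat t\,)\,p\,\hat p\;=_\beta\;\hat t\,(p\circ\delta)\,\bigl(\lambda x\,\hat x.\;\hat p\,(\delta\,x)\,(\hat\delta\,x\,\hat x)\bigr). \tag{3}$$

*Proof:* In the body of $\hat\tau$ we have
$$\hat t:\mathit{Cls}_E\,t,\qquad F:\Pi t.\,\mathit{Cls}_D\,t\to D\,(\tau\,t),\qquad \hat p:\mathit{Pred}_D\,p,\qquad \hat x:E\,x.$$
Then $\hat x\,D\,F$ has type $\mathit{Cls}_D\,(\sigma\,x)$, so $F\,(\sigma\,x)\,(\hat x\,D\,F)$ has type $D\,(\delta\,x)$. The inner abstraction therefore has type $\mathit{Pred}_E\,(p\circ\delta)$, and the body has type $S\,(t\,(p\circ\delta))$. By (2), this is $S\,(\sigma\,(\tau\,t)\,p)$, as required. The types of $\hat\sigma$ and $\hat\delta$ follow directly.

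The left side of (3) reduces to the body of $\hat\tau$ with $D:=E$ and $F:=\hat\tau$. Since $\hat\tau\,(\sigma\,x)\,(\hat x\,E\,\hat\tau)=_\beta\hat\delta\,x\,\hat x$, this is convertible to the right side. ∎

We now treat a term and its decoration as one object, written in boldface. These pairs belong to the metalanguage, and equality between them means β-conversion of both components.

| Object | First component | Second component |
|---|---|---|
| decorated type $\mathbf X$ | $X:*$ | $e:S\,X$ |
| point $\mathbf x$ | $x:U$ | $\hat x:E\,x$ |
| predicate $\mathbf p$ | $p:\wp U$ | $\hat p:\mathit{Pred}_E\,p$ |
| class $\mathbf t$ | $t:\wp\wp U$ | $\hat t:\mathit{Cls}_E\,t$ |

Application produces the decorated types
$$\mathbf p\,\mathbf x=(p\,x,\;\hat p\,x\,\hat x),\qquad \mathbf t\,\mathbf p=(t\,p,\;\hat t\,p\,\hat p).$$
Conversely, a decorated type $\mathbf X=(X,e)$ that depends on a variable point $\mathbf x$ determines the predicate $\lambda\mathbf x.\mathbf X=(\lambda x.X,\;\lambda x\,\hat x.\,e)$. The class $\lambda\mathbf p.\mathbf X$ is defined in the same way. These abstractions obey the β-law. They require that $\hat x$, respectively $\hat p$, not occur in $X$. This will always hold, because our first components never mention second components.

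Finally, we set
$$\tau\,\mathbf t=(\tau\,t,\;\hat\tau\,t\,\hat t\,),\qquad \sigma\,\mathbf x=(\sigma\,x,\;\hat\sigma\,x\,\hat x),\qquad \delta\,\mathbf x=\tau\,(\sigma\,\mathbf x),\qquad \mathbf p\circ\delta=\lambda\mathbf x.\,\mathbf p\,(\delta\,\mathbf x).$$
Equations (2) and (3) are the two components of the first identity below. The second is its instance for $\mathbf t=\sigma\,\mathbf x$.
$$\sigma\,(\tau\,\mathbf t)\,\mathbf p=\mathbf t\,(\mathbf p\circ\delta),\qquad\qquad \sigma\,(\delta\,\mathbf x)\,\mathbf p=\sigma\,\mathbf x\,(\mathbf p\circ\delta). \tag{4}$$

## IV. Existence of Fixed Points

Fix a type $B$ and a program $g:B\to B$ in $\Sigma$.

**Definition 5.** A *shortcut* for $g$ is a program $m:B$ in the context $\Sigma,x{:}B,z{:}B$ such that $m\sim_H g\,m$ for the hypothesis $H=(x,z),(z,g\,x)$.

**Lemma 4.** *Suppose that $g$ has a shortcut. In any context and for any hypothesis $H$, if $M\sim_H N$ and $N\sim_H g\,M$, then there is a program $w$ with $w\sim_H g\,w$.*

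*Proof:* Let $m$ be a shortcut with witness $P$, so that $m\approx P(x,z,z,g\,x)$ and $g\,m\approx P(z,x,g\,x,z)$. Let $w$ and $P'$ result from $m$ and $P$ by substituting $M$ for $x$ and $N$ for $z$. By (T2), symmetry and Lemma 1(b),
$$w\;\approx\; P'(M,N,N,g\,M)\;\sim_H\; P'(N,M,g\,M,N)\;\approx\; g\,w.$$
Hence $w\sim_H g\,w$. ∎

The paradox needs two connectives: universal quantification, and the negation of a conjunction.

**Definition 6.** For $\mathbf X=(X,e)$, define
$$\begin{aligned}
\forall\mathbf x.\mathbf X&=\bigl(\Pi x.\,E\,x\to X,\;\;\lambda i\,r\,x\,\hat x.\;e\,i\,(r\,x\,\hat x)\bigr),\\
\forall\mathbf p.\mathbf X&=\bigl(\Pi p.\,\mathit{Pred}_E\,p\to X,\;\;\lambda i\,r\,p\,\hat p.\;e\,i\,(r\,p\,\hat p)\bigr).
\end{aligned}$$
Let $\mathbf X$ and $\mathbf Z$ have underlying types $X$ and $Z$. The decorated type $\mathbf X\perp\mathbf Z$ has the underlying type
$$X\to Z\to X\to X\to Z\to Z\to B$$
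and the decoration
$$\lambda i\,W\,r\,s\,u\,v\,u'\,v'.\;\;i\;B\;\bigl(W\,r\,s\,r^0\,r^1\,s^0\,s^1\bigr)\;\bigl(g\,(W\,r\,s\,r^1\,r^0\,s^1\,s^0)\bigr).$$
Here the sides of $r$ are taken in $\mathbf X$ and those of $s$ in $\mathbf Z$. The variables $u,v,u',v'$ are unused. They only give the sides of $W$ the same type as $W$.

Quantifiers extend as far to the right as possible.

**Definition 7.** A program $M:X$ *realizes $\mathbf X$ under $H$* if $M^0\sim_H M^1$. We say that $\mathbf X$ is *valid* in a context if some program of that context realizes it under the empty hypothesis.

Equal decorated types have the same realizers, by (T1). The next lemma gives the introduction and elimination rules of the two connectives. We write $M\,\mathbf a$ for $M\,a\,\hat a$ and $\lambda\mathbf x.M$ for $\lambda x\,\hat x.M$.

**Lemma 5 (Adequacy).** *Suppose that $g$ has a shortcut. The following properties hold in every context, and the first two also hold for quantification over predicates.*

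- **(∀E)** *If $M$ realizes $\forall\mathbf x.\mathbf X$ under $H$, then $M\,\mathbf a$ realizes $\mathbf X[\mathbf a/\mathbf x]$ under $H$, for every point $\mathbf a$.*
- **(∀I)** *If $M$ realizes $\mathbf X$ under $H$, where $\mathbf x$ is new and does not occur in $H$, then $\lambda\mathbf x.M$ realizes $\forall\mathbf x.\mathbf X$ under $H$.*
- **(⊥E)** *If $\mathbf X\perp\mathbf Z$, $\mathbf X$ and $\mathbf Z$ are all realized under $H$, then $w\sim_H g\,w$ for some program $w$.*
- **(⊥I)** *Extend the context with new variables $r:X$ and $s:Z$, and let $H_{r,s}=(r^0,r^1),(s^0,s^1)$. If $w\sim_{H_{r,s}}g\,w$ for some program $w$, then $\mathbf X\perp\mathbf Z$ is valid in the original context.*

*Proof:* We have $(M\,\mathbf a)^i=_\beta M^i\,\mathbf a$ and $(\lambda\mathbf x.M)^i=_\beta\lambda\mathbf x.M^i$. Thus (∀E) and (∀I) follow from Lemma 1(b) and (c).

For (⊥E), let $W$, $M$ and $N$ be the three realizers, and put
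$$w_1=W\,M\,N\,M^1\,M^0\,N^1\,N^0,\qquad w_2=W\,M\,N\,M^0\,M^1\,N^0\,N^1 .$$
Since $M^0\sim_H M^1$ and $N^0\sim_H N^1$, Lemma 1 gives $w_1\sim_H w_2$. Since $W^0\sim_H W^1$, it also gives
$$w_2\;=_\beta\;W^0\,M\,N\,M\,M\,N\,N\;\sim_H\;W^1\,M\,N\,M\,M\,N\,N\;=_\beta\;g\,w_1 .$$
We conclude by Lemma 4.

For (⊥I), let $P$ witness $g\,w\sim_{H_{r,s}}w$, so that
$$g\,w\approx P(r^0,r^1,s^0,s^1),\qquad w\approx P(r^1,r^0,s^1,s^0).$$
Put $W=\lambda r\,s\,u\,v\,u'\,v'.\,P(u,v,u',v')$, which is a program of the original context. By (T1) and (T3),
$$W\,r\,s\,r^0\,r^1\,s^0\,s^1\;\approx\;g\,w\;\approx\;g\,(W\,r\,s\,r^1\,r^0\,s^1\,s^0).$$
Weakening by $u,v,u',v'$ and abstracting all six variables gives $W^0\approx W^1$. ∎

Note that the variables $r$ and $s$ of (⊥I) realize $\mathbf X$ and $\mathbf Z$ under $H_{r,s}$, by Lemma 1(a). They play the part of assumptions that (⊥I) discharges.

**Theorem 1.** *A program $g:B\to B$ has a fixed point in $T$ if and only if it has a shortcut.*

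*Proof:* A fixed point is a shortcut, by Lemma 1(a). For the converse, we follow the derivation in [6], using Lemma 5 in place of the rules of logic. Define
$$\begin{aligned}
\mathbf p_0&=\lambda\mathbf x.\,\forall\mathbf p.\;\mathbf p\,(\delta\,\mathbf x)\perp\sigma\,\mathbf x\,\mathbf p,\\
\mathbf t_0&=\lambda\mathbf p.\,\forall\mathbf x.\;\mathbf p\,\mathbf x\perp\sigma\,\mathbf x\,\mathbf p,\\
\mathbf x_0&=\tau\,\mathbf t_0 .
\end{aligned}$$

*(i) If $\mathbf p_0\,\mathbf x$ is realized under $H$, then so is $\mathbf p_0\,(\delta\,\mathbf x)$.* By (4),
$$\mathbf p_0\,(\delta\,\mathbf x)=\forall\mathbf p.\;(\mathbf p\circ\delta)\,(\delta\,\mathbf x)\perp\sigma\,\mathbf x\,(\mathbf p\circ\delta).$$
It suffices to apply (∀E) at $\mathbf p\circ\delta$ for a new $\mathbf p$, and then (∀I).

*(ii) If $\mathbf t_0\,\mathbf p$ is realized under $H$, then so is $\sigma\,\mathbf x_0\,\mathbf p$.* By both identities in (4),
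$$\sigma\,\mathbf x_0\,\mathbf p=\mathbf t_0\,(\mathbf p\circ\delta)=\forall\mathbf x.\;\mathbf p\,(\delta\,\mathbf x)\perp\sigma\,(\delta\,\mathbf x)\,\mathbf p.$$
We apply (∀E) at $\delta\,\mathbf x$ for a new $\mathbf x$, and then (∀I).

*(iii) The decorated type $\forall\mathbf p.\;\mathbf p\,\mathbf x_0\perp\mathbf t_0\,\mathbf p$ is valid.* Take a new $\mathbf p$ and new variables $r$ and $s$ for $\mathbf p\,\mathbf x_0$ and $\mathbf t_0\,\mathbf p$, and work under $H_{r,s}$. Then $s\,\mathbf x_0$ realizes $\mathbf p\,\mathbf x_0\perp\sigma\,\mathbf x_0\,\mathbf p$. The left operand is realized by $r$, and the right one is realized by (ii). We conclude by (⊥E), (⊥I) and (∀I).

*(iv) The decorated type $\mathbf p_0\,\mathbf x_0$ is valid.* Instantiate (iii) at $\mathbf p\circ\delta$ for a new $\mathbf p$. By (4), the result is $\mathbf p\,(\delta\,\mathbf x_0)\perp\sigma\,\mathbf x_0\,\mathbf p$. Now apply (∀I).

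*(v) The decorated type $\mathbf t_0\,\mathbf p_0$ is valid.* Take a new $\mathbf x$ and new variables $r$ and $s$ for $\mathbf p_0\,\mathbf x$ and $\sigma\,\mathbf x\,\mathbf p_0$, and work under $H_{r,s}$. Then $r\,\mathbf p_0$ realizes $\mathbf p_0\,(\delta\,\mathbf x)\perp\sigma\,\mathbf x\,\mathbf p_0$. The left operand is realized by (i), and the right one by $s$. We again conclude by (⊥E), (⊥I) and (∀I).

Finally, (iii) shows that $\mathbf p_0\,\mathbf x_0\perp\mathbf t_0\,\mathbf p_0$ is valid in $\Sigma$, and its two operands are valid by (iv) and (v). Applying (⊥E) with the empty hypothesis gives a program $w$ in $\Sigma$ with $w\approx g\,w$. ∎

The proof constructs both the fixed point and a finite derivation of its equation. It never normalizes a realizer, so it is unaffected by the divergence of the programs involved.

## V. General Recursion

### A. Adding recursion preserves consistency

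A derivation that uses the equation $w=g\,w$ may take many steps, whereas a shortcut is allowed only one. When the derivation connects two functions from $B$ to $B$, we can compose its intermediate functions and perform all its steps at once.

**Theorem 2.** *Suppose that $T[w=g\,w]$ proves $g\,y=y$ for a new variable $y:B$. Then $g$ has a fixed point in $T$, and $T[w=g\,w]$ is conservative over $T$.*

*Proof:* By (T4), the extension proves $\lambda y.\,g\,y=\lambda y.\,y$. Lemma 2 gives a chain of $\sim_{(w,\,g\,w)}$-steps between these programs. Steps are defined in terms of $T$, for which $w$ is an ordinary variable. Rename it to $x$, add a variable $z:B$, and let $H=(x,z),(z,g\,x)$.

By Lemma 1, a step of the chain with witness $P$ splits into two steps under $H$:
$$P(x,g\,x)\;\sim_H\;P(z,z)\;\sim_H\;P(g\,x,x).$$
We thus obtain programs $K_0,\dots,K_n:B\to B$, with $n\ge 1$, such that
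$$K_0=\lambda y.\,g\,y,\qquad K_0\sim_H K_1\sim_H\cdots\sim_H K_n,\qquad K_n=\lambda y.\,y.$$
Put
$$m=K_1\,(K_2\,(\cdots(K_n\,x)\cdots)).$$
By Lemma 1(b), we may replace each $K_j$ by $K_{j-1}$ in a single step. Since $K_n\,x=_\beta x$, this gives
$$m\;\sim_H\;K_0\,(K_1\,(\cdots(K_{n-1}\,x)\cdots))\;=_\beta\;g\,m .$$
So $m$ is a shortcut. We conclude by Theorem 1 and Lemma 2(b). ∎

**Theorem 3.** *A theory $T$ over $\lambda U^-$, $\lambda U$ or $\lambda{*}$ is consistent if and only if $T+Y$ is consistent.*

*Proof:* If $T$ is inconsistent, then so is its extension. Conversely, suppose that $T+Y$ is inconsistent. It then proves $\Delta\,y=y$ for a variable $y:\mathit{Fix}$. By Theorem 2 it is conservative over $T$, so $T$ proves $\mathsf 0=\mathsf 1$. ∎

In particular, the definability of a fixed-point combinator cannot be refuted by exhibiting consistent equations between programs that conflict with recursion.

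### B. An application to data types

Theorem 2 also applies when only one type collapses. Consider the theory generated by (1) over a type constant $\iota$. Adjoining a fixed point of $s$ identifies all programs of type $\iota$, and so proves $s\,y=y$. This extension is therefore conservative, and the equations (1) already prove $u=v$ for variables $u,v:\iota$ in $\lambda U^-$. The same reasoning covers every simply typed theory with one base type.

**Corollary 1.** *Let $\mathcal E$ be a set of equations of the simply typed λ-calculus with one base type $\iota$ and arbitrary constants. Suppose that $\mathcal E$, together with βη and fixed-point operators at all simple types, proves $u=v$ for distinct variables $u,v:\iota$. Then $\mathcal E$ and βη prove $u=v$ in $\lambda U^-$.*

*Proof:* The derivation uses finitely many operators $Y_j:(C_j\to C_j)\to C_j$, for $1\le j\le n$. Let $T_0$ be the theory over $\lambda U^-$ generated by $\mathcal E$ and η. Put $\Delta_j=\lambda y\,f.\,f\,(y\,f)$ at the type of $Y_j$, and let $T_j=T_{j-1}[Y_j=\Delta_j\,Y_j]$. Then $T_n$ proves $u=v$.

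If $T_j$ proves $u=v$ and $j\geq 1$, then by η it identifies all programs of each simple type. In particular it proves $\Delta_j\,y=y$. By Theorem 2, $T_{j-1}$ also proves $u=v$. We conclude by descending induction on $j$. ∎

### C. A fixed-point combinator from addition

Shortcuts also exist in consistent theories.

**Theorem 4.** *Let $g:B\to B$ and $\mu:B\to B\to B$ be programs in $\Sigma$ such that*
$$\mu\,(g\,x)\,z\;\approx\;g\,(\mu\,z\,x) \tag{5}$$
*for variables $x,z:B$. Then $g$ has a fixed point in $T$.*

*Proof:* Under $H=(x,z),(z,g\,x)$ we have $\mu\,z\,x\sim_H\mu\,(g\,x)\,z\approx g\,(\mu\,z\,x)$. Thus $\mu\,z\,x$ is a shortcut, and Theorem 1 applies. ∎

Let $T_{\mathbb N}$ have a type constant $N$, constants $0$, $s$ and $+$, and an iterator $\mathit{it}:\Pi X{:}{*}.\,(X\to X)\to X\to N\to X$, with the equations
$$\begin{aligned}
0+y&=y, &\qquad \mathit{it}\,X\,f\,a\,0&=a,\\
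s\,x+y&=s\,(y+x), & \mathit{it}\,X\,f\,a\,(s\,x)&=f\,(\mathit{it}\,X\,f\,a\,x).
\end{aligned}$$
Read from left to right, the two equations for $+$ form a terminating first-order definition of ordinary addition. All four, together with β, form an orthogonal combinatory reduction system. Such systems are confluent [14], so $T_{\mathbb N}$ is consistent.

**Corollary 2.** *There is a program $\Theta:\mathit{Fix}$ of $\lambda U^-$ over the constants of $T_{\mathbb N}$ such that $T_{\mathbb N}$ proves $\Theta\,X\,f=f\,(\Theta\,X\,f)$.*

*Proof:* Theorem 4 gives a program $\infty:N$ with $\infty\approx s\,\infty$. Let $\Omega:\Pi X{:}{*}.X$ be the closed term of $\lambda U^-$ given by Hurkens's paradox [13], and put
$$\Theta=\lambda X\,f.\;\mathit{it}\,X\,f\,(\Omega\,X)\,\infty.$$
Then $\Theta\,X\,f\approx\mathit{it}\,X\,f\,(\Omega\,X)\,(s\,\infty)\approx f\,(\Theta\,X\,f)$. ∎

The same construction works if addition has its usual recursive definition and is assumed commutative.

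The pure calculi are covered by taking $\approx$ to be β-conversion. Each of them has a closed fixed-point combinator if and only if some closed term $\mu$ satisfies (5) with $g$ the successor $\lambda n\,X\,f\,a.\,f\,(n\,X\,f\,a)$ on Church numerals. One direction is proved like Corollary 2. For the other, take $\mu$ to be constantly a fixed point of the successor.

## VI. Related and Future Work

The closest earlier work is that of Meyer and Reinhold [15], whose nonconservativity claim Theorem 3 establishes in a general form. Its counterpart is the theorem of Breazu-Tannen and Meyer [4] that System F is conservative over simply typed theories. Howe [12] obtained looping combinators in $\lambda{*}$, and Coquand and Herbelin [7] obtained them in inconsistent logical pure type systems. Barthe and Coquand [2] showed that Hurkens's paradox yields a fixed-point combinator once the domains of abstractions are erased. Geuvers and Verkoelen [9] showed that the combinators of Curry and Turing cannot be typed in $\lambda U$. Our results keep all type annotations.

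Stronger consequences of Type:Type were known in the presence of further type formers. With W-types, Coquand's paradox of trees [5] is available. With extensional equality, Pitts and Taylor [16] obtained degeneracy in locally cartesian closed categories. Theorem 3 needs only the products of $\lambda U^-$, and makes no assumption about the form of the equations.

Several ingredients of the proof come from elsewhere. The kind $U$ and the conversion (2) are Hurkens's [13], and steps (i)–(v) in the proof of Theorem 1 follow Coquand [6]. Replacing falsity by the desired conclusion is Friedman's A-translation [8], which Coquand and Herbelin applied to paradoxes. Expressing the correctness of a realizer by a quantifier-free equation goes back to Gödel [11], whose interpretation Girard extended to higher order [10]. Pairing each object with a program indexed over it follows the pattern of realizability and parametricity translations for pure type systems [3]. What we add is the interpretation of negation by one-step reasoning, the shortcut criterion, and the composition argument of Theorem 2.

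Two questions remain. The first is whether the pure calculi have a fixed-point combinator. We have reduced it to solving (5) for the Church successor, but we have not solved that equation. Accordingly, Theorem 3 asserts that recursion preserves consistency, and we do not claim that it is conservative over every theory. The second concerns $\lambda{*}$ alone. There one could also let the type checker use the equation for $Y$, which would create recursive types. A chain of steps in that system need not be well typed without the equation, so extending Theorem 3 to it would require a further argument.
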